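# Exact quantum speed limits in magnetic resonance for any spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a spin $S$ in a transverse field of amplitude at most $h$, with arbitrary modulation and arbitrary controlled shifts of the Zeeman levels. The worst-case transfer time between two pure states is shown to be exactly $\pi/h$ for every $S$, and only the passage between the poles needs this long. The worst-case time to reach an orthogonal state is exactly $\pi/(h\sqrt{2S})$. The probability of inversion in a time $t\le\pi/h$ never exceeds $\sin^{4S}(ht/2)$. With an auxiliary register, the worst-case time of a unitary gate is exactly $\pi/h$. Without a register it lies between $\pi/h$ and $2\pi^2/h$, independently of the number of levels.

*Keywords:* spin resonance, qudit, quantum speed limit, time-optimal control

## Introduction

Circular, linear and elliptic-function modulations of a magnetic field are all special cases of the Hamiltonian ($\hbar=1$)

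$$
H(t)=h_x(t)S_x+h_y(t)S_y+D(t),\qquad h_x^2+h_y^2\le h^2,\qquad [D(t),S_z]=0. \tag{1}
$$

The term $D$ contains the longitudinal field and any further level shifts, such as quadrupolar or light shifts. In this Letter we treat $D$ as a free control and find the exact worst-case times of the evolution for every spin.

Quantum speed limits (QSLs) go back to Mandelstam and Tamm and to Margolus and Levitin [1,2]. Ivanchenko [3] applied them to a polarized spin at resonance, with $D\propto S_z$. He attached lower bounds to two times, $\pi/h$ for the passage between the poles and $\pi/(2Sh)$ for the passage to the nearest orthogonal state, and concluded that large spins are faster. Exact minimum times are known for two and three levels [4,5], for a qubit with a fast partner [6], and for a spin with Zeeman coupling only [7]. Inversion of nonlinear spins has been studied in mean field and numerically [8].

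For many levels the worst-case time is usually known only through bounds [9–11]. The best upper bounds we know for a controlled diagonal are Chambrion's [11]. Applied to (1), they give a state-transfer time tending to $\pi^2/h$ and a gate time of order $S^{3/2}/h$. Parallel meshes of two-level rotations [12], run on a common clock, give gate times of order $\sqrt S/h$. We replace the first estimate by the exact value and remove the growth with $S$ from the others.

The method combines known ingredients. These are the reduction to nonnegative amplitudes [13], speed bounds from probability currents [14], and the convexity of transport in density and current variables [15]. A related convexity is used in query complexity [16].

## Master equation

Put $N=2S$ and number the levels by $k=S-m=0,\dots,N$. Link $k$ joins levels $k-1$ and $k$. We call a bounded measurable Hamiltonian *admissible* if it is tridiagonal, with arbitrary diagonal, and

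$$
|H_{k,k-1}(t)|\le c_k=\frac h2\sqrt{k(N+1-k)} . \tag{2}
$$

This class contains (1). It also describes driving with one resonant tone per transition [17].

Conversely, every admissible evolution is a limit of evolutions (1) of the same duration. Conjugation by a diagonal unitary gives the links of $hS_x$ arbitrary independent phases. Every point of a disc is the mean of two boundary points, and short strong level shifts alternate between the two choices. This is the standard averaging argument [10,11]. Our lower bounds therefore hold for (1). Our protocols are exact in the class (2) and are realized to any accuracy in (1).

Let $U(t)$ be the propagator of an admissible $H$, and let $Z(t)$ be a smooth path of unitaries commuting with $S_z$. Then

$$
\tilde H=ZHZ^\dagger+i\dot ZZ^\dagger \tag{3}
$$

is admissible and has the propagator $Z(t)U(t)Z(0)^\dagger$. Such unitaries can thus be added before or after any evolution without making it longer.

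The equation $\dot\rho=-i[H,\rho]$ gives, for the populations $p_k=\rho_{kk}$ and the currents $J_k=2\,\mathrm{Im}(H_{k,k-1}\rho_{k-1,k})$,

$$
\dot p_k=J_k-J_{k+1},\qquad |J_k|\le 2c_k\sqrt{p_{k-1}p_k},\qquad J_0=J_{N+1}=0. \tag{4}
$$

We call any Lipschitz path of probability vectors $p(t)$, with currents obeying (4), a *flow*.

Every flow is produced by a pure state. To see this, put $a_k=\sqrt{p_k}$. These functions are Lipschitz, since $|\dot p_k|\le2a_k(c_k+c_{k+1})$. Define $u_k=J_k/(2a_{k-1}a_k)$, and $u_k=0$ where the denominator vanishes. Then $|u_k|\le c_k$, and almost everywhere

$$
\dot a_k=u_ka_{k-1}-u_{k+1}a_{k+1}. \tag{5}
$$

Where $a_k>0$ this is (4), and where $a_k=0$ both sides vanish. Equation (5) is the Schrödinger equation with $H_{k,k-1}=iu_k$, and (3) supplies any initial and final phases. The minimum time between two pure states with populations $p$ and $q$ is therefore the infimum $T(p,q)$ of the durations of flows from $p$ to $q$.

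Flows can be reversed in time and can stay at rest. Flows $(p^{(i)},J^{(i)})$ of equal duration can also be mixed with probabilities $w_i$. Indeed, for $p=\sum_iw_ip^{(i)}$ the Cauchy–Schwarz inequality gives

$$
\sum_iw_i\sqrt{p^{(i)}_{k-1}p^{(i)}_k}\le\sqrt{p_{k-1}p_k}. \tag{6}
$$

The mixed flow is again produced by a pure state, through (5).

We write $\delta_k$ for the distribution concentrated on level $k$. The resonant pulse $H=hS_y$ carries $\delta_0$ to $\delta_N$ in the time $\pi/h$ along the binomial flow

$$
b_k(t)=\binom Nk\cos^{2(N-k)}\frac{ht}2\,\sin^{2k}\frac{ht}2 . \tag{7}
$$

At $t=\pi/(2h)$ the spin is in the equatorial coherent state $|e\rangle$.

## Minimum time between two quantum states

Define the polar angle by $\cos\theta=\langle S_z\rangle/S$. From (4) and the Cauchy–Schwarz inequality,

$$
\Big|\frac{d\langle k\rangle}{dt}\Big|\le h\sum_k\sqrt{kp_k}\sqrt{(N+1-k)p_{k-1}}\le h\sqrt{\langle k\rangle(N-\langle k\rangle)} .
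$$

Hence $\theta$ changes at a rate of at most $h$, and

$$
T(p,q)\ge|\theta(p)-\theta(q)|/h . \tag{8}
$$

In particular $T(\delta_0,\delta_N)=\pi/h$. Also, every state is at least $\pi/(2h)$ away from one of the poles.

For the upper bound we lead an arbitrary level $k$ to $|e\rangle$. On $0\le t\le\pi/(2h)$ consider the flow $b^+_j=b_j$ from the north pole and its mirror image $b^-_j=b_{N-j}$ from the south pole. Join them at level $k$:

$$
p_j=b^-_j\ \ (j<k),\qquad p_j=b^+_j\ \ (j>k),\qquad p_k=1-\sum_{j\ne k}p_j . \tag{9}
$$

Use the currents of $b^-$ on the links $j\le k$ and those of $b^+$ on the links $j>k$. The continuity equation in (4) then holds.

The current bound needs checking only on the two links next to level $k$, where it suffices that $p_k\ge b_k^\pm$. The distributions $b^+$ and $b^-$ are binomial with parameters $s=\sin^2(ht/2)\le\frac12$ and $1-s$. The first is stochastically smaller than the second, so

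$$
p_k-b^+_k=\sum_{j<k}(b^+_j-b^-_j)\ge0,\qquad p_k-b^-_k=\sum_{j>k}(b^-_j-b^+_j)\ge0 . \tag{10}
$$

Thus (9) is a flow. It starts at $\delta_k$ and ends at the populations of $|e\rangle$, because $b^+=b^-$ at $t=\pi/(2h)$.

Mixing these flows over $k$ leads any pure state to $|e\rangle$ in the time $\pi/(2h)$. Reversing them leads from $|e\rangle$ to any pure state. Together with (8), this gives *the universal values*

$$
\min_q\max_pT(p,q)=\frac{\pi}{2h},\qquad \max_{p,q}T(p,q)=\frac\pi h\qquad\text{for every }S. \tag{11}
$$

To find which pairs attain the maximum, consider first two levels $k<l$, with $d=l-k$. For $1\le j\le d$,

$$
\frac{k+j}{j}\ge\frac ld,\qquad\frac{N+1-k-j}{d+1-j}\ge\frac{N-k}{d}.
$$

The links between $k$ and $l$ are therefore at least as strong as those of a spin $d/2$ in the field $h\sqrt{l(N-k)}/d$. Inverting this smaller spin, as in perfect state transfer [18], gives

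$$
T(\delta_k,\delta_l)\le\frac\pi h\,\frac{l-k}{\sqrt{l(N-k)}} . \tag{12}
$$

The right side is below $\pi/h$ unless $k=0$ and $l=N$.

Now suppose that $p$ and $q$ are not opposite poles. Mix flows from $\delta_k$ to $\delta_l$, all of duration $\pi/h$, with the weights $p_kq_l$. At least one pair of positive weight has $\{k,l\}\ne\{0,N\}$, so its flow has time to spare.

Let this flow begin with a short resonant pulse, a rest, and the reversed pulse. After a sufficiently short pulse all populations are positive, since the leading Taylor coefficient of each amplitude is a nonzero product of couplings. During the rest this flow carries no current. By (6), the mixture then satisfies the bound in (4) with a fixed positive margin on every link, so this part of it can be run faster. Hence *$T(p,q)=\pi/h$ only for the passage between the two poles.*

### Evolution to an orthogonal state

Put

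$$
g_k^2=c_k^2+c_{k+1}^2=\frac{h^2}{4}\,[N+2k(N-k)] .
$$

Equation (4) gives $|\dot p_k|\le2g_k\sqrt{p_k(1-p_k)}$, so emptying a fully occupied level $k$ takes at least $\pi/(2g_k)$. If only links $k$ and $k+1$ are switched on, the level performs a two-state oscillation and is empty at exactly that time. The orthogonalization time of $|S,m\rangle$ is thus

$$
\tau_\perp(m)=\frac{\pi}{h\sqrt{2[S(S+1)-m^2]}} . \tag{13}
$$

This is the Mandelstam–Tamm value, and it is attained.

Take next an arbitrary pure state with populations $p$. By (3), an orthogonal state is reached as soon as the current populations $q$ allow phases with $\sum_j\sqrt{p_jq_j}\,e^{i\varphi_j}=0$.

If every $p_j\le\frac12$, the lengths $p_j$ form a closed polygon. Then $q=p$ suffices, and the time is arbitrarily short.

Otherwise $p_k>\frac12$ for some $k$. Mix the flow that empties level $k$, with weight $p_k$, with flows that leave the other levels at rest. The continuous function

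$$
F(t)=\sqrt{p_kq_k(t)}-\sum_{j\ne k}\sqrt{p_jq_j(t)}
$$

starts at $2p_k-1>0$. At $t=\pi/(2g_k)$ it is at most $-(1-p_k)$. It therefore vanishes by that time, and strictly earlier unless $p_k=1$. At its zero, opposite phases for level $k$ and for the other levels give an orthogonal state.

Since $g_k$ is smallest exactly at the poles, *every pure state can be made orthogonal to itself in the time*

$$
\tau_\perp\le\frac{\pi}{h\sqrt{2S}}, \tag{14}
$$

*and equality holds only for $|S,\pm S\rangle$.*

It follows that the time $\pi/(2Sh)$ of Ref. [3] cannot be attained from the polarized state when $S>\frac12$. If $D\propto S_z$, that state even stays coherent. Its overlap with the initial state is $\cos^{2S}(\theta/2)$, and by (8) this does not vanish before $\pi/h$. The gain from a large spin is real, but for the polarized state it needs nonlinear level shifts and scales as $S^{-1/2}$.

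### Dynamics of the level populations

We now bound incomplete transitions from the north pole. Fix $0<t<\pi/h$ and $z>1$. On $0\le t'\le t$ put $\alpha=\varepsilon+ht'/2$ and $\beta=\alpha+\gamma$. Here $\varepsilon>0$ is small, and $\gamma$ is fixed by $\tan\beta=z\tan\alpha$ at $t'=t$, so that $0<\alpha<\beta<\pi/2$. Introduce the weights

$$
V_k=\Big(\frac{\cos\beta}{\cos\alpha}\Big)^{N-k}\Big(\frac{\sin\beta}{\sin\alpha}\Big)^{k},\qquad\frac{V_k}{V_{k-1}}=\frac{\tan\beta}{\tan\alpha}>1 .
$$

By (4) and the inequality of arithmetic and geometric means,

$$
J_k\le\frac h2\big[(N+1-k)\,p_{k-1}\tan\alpha+k\,p_k\cot\alpha\big].
$$

Multiplying by $V_k-V_{k-1}$ and summing, we get

$$
\sum_kJ_k(V_k-V_{k-1})\le\frac h2\sum_kp_kV_k\big[(N-k)(\tan\beta-\tan\alpha)+k(\cot\alpha-\cot\beta)\big]=-\sum_kp_k\dot V_k .
$$

The left side equals $\sum_k\dot p_kV_k$, so $\sum_kp_kV_k$ cannot increase. With $\alpha$ and $\beta$ taken at the final time, this means

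$$
\sum_kp_k(t)z^k\le\Big(\frac{\cos\alpha\,\cos(\beta-ht/2)}{\cos\beta\,\cos\varepsilon}\Big)^N .
$$

Letting $\varepsilon\to0$ gives

$$
\sum_kp_k(t)z^k\le\Big(\cos^2\frac{ht}2+z\sin^2\frac{ht}2\Big)^{N}. \tag{15}
$$

The flow (7) attains (15). *The plain resonant pulse maximizes all these exponential moments at once.* The limit $z\to\infty$ gives the sharp bound on the inversion probability,

$$
p_N(t)\le\sin^{4S}\frac{ht}2,\qquad0\le t\le\frac\pi h . \tag{16}
$$

A cat state of the two poles has $p_N=\frac12$, so preparing it takes at least $(2/h)\arcsin2^{-1/(4S)}$. This tends to $\pi/h$, and the protocol with two $\pi/2$ pulses [17] is therefore asymptotically optimal.

Only (4) was used here. The bounds (15) and (16) thus also hold with dephasing in the Zeeman basis. They hold as well for $N$ spins $\frac12$, each in a transverse field of at most $h$, with any interactions that conserve the total $S_z$. In that case $p_k$ is the probability of $k$ flipped spins. The block of $H$ between $k-1$ and $k$ flips has absolute row and column sums at most $hk/2$ and $h(N+1-k)/2$, so its norm is at most $c_k$.

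## Minimum time for qudit gates

Attach to the spin a register with $N+1$ states, and let $D(t)$ be any joint Hamiltonian commuting with $S_z$. The entries $H_{k,k-1}$ become matrices on the register, and (2) bounds their operator norms. The averaging argument still applies, because every contraction is the mean of two unitaries. Equations (3), (4) and (8) also remain valid.

Let $H^{(k)}(t)$ be the Hamiltonian (5) of the flow (9), which takes $|k\rangle$ exactly to $|e\rangle$. The controlled shift $|k\rangle|0\rangle\to|k\rangle|k\rangle$ commutes with $S_z$ and costs no time by (3). Follow it by the admissible Hamiltonian $\sum_kH^{(k)}(t)\otimes|k\rangle\langle k|$. After the time $\pi/(2h)$ this produces

$$
W:\ |\psi\rangle|0\rangle\ \longrightarrow\ |e\rangle|\psi\rangle\qquad\text{for all }\psi . \tag{17}
$$

No transfer of an unknown state into the register is faster. Both poles must end in the same spin state, and by (8) one of them needs at least $\pi/(2h)$.

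A unitary $U$ on the register commutes with $S_z$. The inverse $W^{-1}$ is generated by the reversed Hamiltonian with opposite sign. The sequence $W^{-1}(1\otimes U)W$ therefore applies $U$ to the spin and restores the register in the time $\pi/h$. A gate that exchanges the poles cannot be faster. Hence *with a register the worst-case gate time is*

$$
T^{\rm reg}_{\rm gate}=\frac\pi h\qquad\text{for every }S . \tag{18}
$$

Without a register we use two-level rotations [12,19], scheduled so that the weak links near the poles are seldom needed. Number the rows of a matrix by $1,\dots,n$, where $n=N+1$. Link $k$ joins rows $k$ and $k+1$.

Subtracting multiples of earlier columns of $U^\dagger$ from later ones gives vectors $f_1,\dots,f_n$ whose last nonzero entries lie in different rows. Label each row by the index of the vector that ends there.

A pulse on link $k$ of duration at most $\pi/(2c_k)$ annihilates the last entry of the vector ending in row $k+1$. That vector then ends in row $k$, the vector that ended in row $k$ now ends in row $k+1$, and all other vectors keep their last rows. The pulse thus exchanges two neighbouring labels.

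Suppose a product $G$ of such pulses sorts the labels. Then $GU^\dagger$ is triangular and unitary, hence diagonal, and (3) turns $G$ into $U$.

It is enough to give a schedule of comparisons that sorts the reversed list, a fact due to Floyd [20]. To see why, let $\nu_k$ count the labels below a given threshold in the first $k$ rows. A comparison on link $k$ replaces $\nu_k$ by $\min(\nu_{k-1}+1,\nu_{k+1})$, which is monotone in $\nu$. The reversed list has the smallest $\nu$ and the sorted list has the largest.

Put $r=\lfloor n/2\rfloor$ and call $\min(k,n-k)$ the *depth* of link $k$. The coupling $c_k$ increases with the depth. We reverse the list in two stages. Each stage consists of rounds $s=1,2,\dots$ of simultaneous exchanges on disjoint links.

1. Exchange the first $r$ entries, as a block, with the last $n-r$. Counted from the common boundary, the $i$th entry of the first block passes the $j$th entry of the second on link $k=r-i+j$ in round $s=i+j-1\le n-1$. Here $k-1\ge|s-r|$ and $n-k-1\ge|s-(n-r)|$. The depth is therefore at least $1+\min(|s-r|,|s-(n-r)|)$.

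2. Reverse the two blocks in parallel. In a block of $L\le r+1$ rows, number the links from its outer end. Pass $i=1,\dots,L-1$ carries the innermost entry outward across the links $L-1,\dots,i$. It uses link $k$ in round $s=L-2+2i-k\le2L-3$. Since $1\le i\le k$, the depth $k$ is at least $1+|s-L+1|$.

In each case the lower estimate of the depth lies in $\{1,\dots,r\}$ and takes each value in at most two rounds. Each stage therefore lasts at most

$$
2\sum_{j=1}^r\frac{\pi}{2c_j}=\frac{2\pi}h\sum_{j=1}^r\frac1{\sqrt{j(n-j)}}<\frac{2\pi}h\int_0^{n/2}\frac{dx}{\sqrt{x(n-x)}}=\frac{\pi^2}h .
$$

Together with (8), *without a register the worst-case gate time obeys*

$$
\frac\pi h\le T_{\rm gate}<\frac{2\pi^2}h\qquad\text{for every }S . \tag{19}
$$

## Conclusion

When the level shifts can be controlled, the two characteristic times of magnetic resonance have exact values for any spin. The time $\pi/h$ of one inversion pulse suffices for every transfer between pure states, and only the poles require it. An orthogonal state can always be reached within $\pi/(h\sqrt{2S})$, and again only the poles require this long. No level shifts can raise the inversion probability above that of the resonant pulse.

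With a register, the time $\pi/h$ also suffices for every gate. Without one, the gate time stays bounded as the spin grows. Its exact value inside the interval (19) remains open.
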